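# Exact and contrast-independent decay rates for MS-GFEM widths on patches and rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The error of the multiscale spectral generalized finite element method (MS-GFEM), and of its ring variant, is controlled by Kolmogorov widths $d_n$ of $A$-harmonic functions. For $\alpha I\le A\le\beta I$, the best known bound is $\exp(-c\sqrt{\alpha/\beta}\,n^{1/(d-1)})$. We prove an asymptotic bound whose rate is given by a conformal capacity. For scalar coefficients this rate does not depend on the coefficient at all. On interior patches in the plane we prove $\lim d_n^{1/n}=\exp(-\pi/\mathrm{Cap}_A)$ for every measurable $A$. We also obtain the exact rate on round patches in all dimensions, as a limit in measure in the contrast, and an explicit bound for all $n$ that is independent of coefficient jumps across a grid.

## 1. Setting and results

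Let $d\ge2$ and put $k=d-1$. Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. Let $A$ be measurable and symmetric, with $\alpha I\le A\le\beta I$ and $\alpha>0$. Write $\|u\|_G^2=\int_GA\nabla u\cdot\nabla u$.

Let $U\Subset U^*$ be bounded Lipschitz domains. Put $D=U\cap\Omega$ and $D^*=U^*\cap\Omega$, and assume that $D^*$ is a Lipschitz domain. The pair $(D,D^*)$ is *interior* if $U^*\subset\Omega$. Let $\mathcal H$ be the space of weak solutions $u\in H^1(D^*)$ of $\operatorname{div}(A\nabla u)=0$ that vanish on $U^*\cap\partial\Omega$. We extend them by zero to $U^*$.

We study two sequences.

* $s_1\ge s_2\ge\cdots$ are the singular values of the compact restriction map from $(\mathcal H,\|\cdot\|_{D^*})$ to $\|\cdot\|_D$. For interior pairs we work modulo constants.
* $d_n$ is the Kolmogorov $n$-width, that is, the $(n+1)$-st singular value, of $u\mapsto\chi u$ in the same norms. Here $\chi$ is a Lipschitz cutoff vanishing on $D^*\setminus D$. For interior pairs the constant in $u$ is fixed by $\int_DA\nabla(\chi u)\cdot\nabla\chi=0$.

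For whole patches $(\omega,\omega^*)$, $d_n$ is the MS-GFEM width of [MSD]. For rings $(R,R^*)$ with $\chi=\chi^R$, it is the width of Alber, Bastian, Hauck and Scheichl [ABHS].

### Previous results

Babuška and Lipton [BL] proved the rate $\exp(-n^{1/(d+1)-\varepsilon})$, and Ma [Ma] improved it to $\exp(-cn^{1/d})$. The main decay theorem of [ABHS, Theorem 5.3] is $d_n\le C\exp(-cn^{1/d})$ on cubical rings, where $c$ deteriorates with the contrast $\beta/\alpha$.

The exponent $1/(d-1)$ was obtained in 2026 by Jin (as reported in [HMP]) and by Hauck, Ma and Peterseim [HMP]. For concentric cubes with side ratio 3 and $n\ge2(3^d-1)$, [HMP] prove

$$s_n\le\exp\big(-c_0\sqrt{\alpha/\beta}\;n^{1/(d-1)}\big),\qquad c_0=\frac1{128(1+1/\pi)}.\tag{1}$$

A covering argument extends this form of bound to other geometries.

Computations in [BLSS] indicate a rate that is independent of the contrast. Explaining this is raised as a problem in [MSD]. Exact width asymptotics in terms of capacity are classical for holomorphic functions, by work of Erokhin, Widom and others (see [W, BN]). I know of no such result for measurable coefficients.

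### New results

Call $\rho$ *admissible* if it is Lipschitz, $0\le\rho\le1$, $\rho=1$ on $U$, and $\rho=0$ outside $U^*$. Define

$$\mathrm{Cap}_A(D,D^*)=\inf_{\rho\text{ admissible}}\int_{D^*}\frac{(A\nabla\rho\cdot\nabla\rho)^{d/2}}{\sqrt{\det A}}\,dx,\qquad \gamma_A=\frac{2\pi}{(v_k\,\mathrm{Cap}_A)^{1/k}},$$

where $v_k$ is the volume of the unit ball in $\mathbb R^k$. We exclude the degenerate case of zero capacity.

The integrand does not change when $A$ is multiplied by a positive function. In particular, **$\gamma_{aI}=\gamma_I$ for every scalar coefficient $a$.**

Put $b_n=\log(1/s_n)$ and $S_n=b_1+\dots+b_n$.

**Theorem A (all dimensions).** For every $A$ and every interior or boundary pair,

$$\liminf_{n\to\infty}n^{-d/k}S_n\ge\frac kd\,\gamma_A.\tag{2}$$

Consequently both $s_n$ and $d_n$ are at most $\exp\big(-(\tfrac kd\gamma_A-o(1))\,n^{1/k}\big)$.

**Theorem B (exact rate in the plane).** Let $d=2$, let the pair be interior, and let $\chi>0$ in $D$. For every $A$,

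$$\lim_{n\to\infty}d_n^{1/n}=\lim_{n\to\infty}s_n^{1/n}=\exp\Big(-\frac{\pi}{\mathrm{Cap}_A(D,D^*)}\Big).$$

**Theorem C (exact rate on round patches).** Let $d\ge2$. Let $(D,D^*)$ be an interior pair of concentric balls or of concentric spherical shells, and let $\chi>0$ in $D$. Let $a>0$ be measurable with $\log a\in L^\infty$, and take $A=a^pI$ with $p\in\mathbb R$. Then

$$n^{-1/k}\log(1/s_n)\to\gamma_I\qquad\text{and}\qquad n^{-1/k}\log(1/d_n)\to\gamma_I$$

in Lebesgue measure on every bounded interval of $p$. The limits also hold at $p=0$, so the constant in (2) is optimal in every dimension.

For a two-phase medium with arbitrary measurable phases, $a^p$ runs through all contrasts.

**Theorem D (explicit bound for all $n$).** Let $Q_2^*\Subset Q_2\Subset Q_1\Subset Q_1^*$ be concentric axis-parallel cubes, and put $U=Q_1\setminus\overline{Q_2}$ and $U^*=Q_1^*\setminus\overline{Q_2^*}$. Let $H$ be the side of $Q_1^*$ and $\delta=\operatorname{dist}_\infty(U,\partial U^*)$.

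Suppose that a tensor grid with at most $M$ intervals per direction cuts $Q_1^*$ into cells $Z$, and that $\alpha_ZI\le A\le\kappa_0\alpha_ZI$ on $Z\cap D^*$. The numbers $\alpha_Z>0$ are arbitrary. Then for all $n\ge1$,

$$s_n\le\varepsilon_n:=\exp\Big(-\frac{\pi\delta}{H\sqrt{\kappa_0}}\Big[\frac kd\Big(\frac n{4d}\Big)^{1/k}-M\Big]\Big),$$

$$d_{n+(M+2)^d}\le\Big(\|\chi\|_\infty+\frac{\sqrt{\kappa_0}\,H}{\pi}\|\nabla\chi\|_\infty\Big)\varepsilon_n .$$

The choice $M=1$, $\kappa_0=\beta/\alpha$ covers every coefficient. For cellwise constant scalar coefficients $\kappa_0=1$, and no constant depends on the contrast.

**Comparison with (1).** On the cubes $(-r,r)^d\subset(-3r,3r)^d$, the function $\log(3r/|x|_\infty)/\log3$, truncated to $[0,1]$, gives $\mathrm{Cap}_I\le d\,2^d(\log3)^{-k}$. For every scalar coefficient, the asymptotic rate constant is therefore at least $0.43$ when $d=2$ and at least $0.52$ when $d=3$. The constant in (1) is less than $0.006\sqrt{\alpha/\beta}$.

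**Scope.** The $o(1)$ terms depend on $A$. For $d\ge3$ and general shapes, and for boundary pairs, we prove upper bounds on the widths only. All results concern the continuous problem.

**Methods.** Section 2 adapts the energy-determinant argument of Li and Wang [LW], which Jin and [HMP] also use. We apply it to arbitrary level sets and keep the coefficient inside the eigenvalue problem on each level set. A Weyl law then cancels the scalar part of $A$, and optimizing the level sets produces the capacity. The planar lower bound combines Walsh's classical placement of poles with an analogue of the subexponential growth estimate of Astala and Päivärinta [AP]. Theorem C uses subharmonicity in a complexified contrast.

We first relate the two sequences.

**Lemma 1.** We have $d_n\le Cs_n$. If the pair is interior, $\chi>0$ in $D$, and $D'\Subset D$, then $d_n\ge c\,s_{n+1}(D',D^*)$. The constants $C,c>0$ do not depend on $n$.

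*Proof.* On a subspace of codimension at most $n-1$ we have $\|u\|_D\le s_n\|u\|_{D^*}$. Impose also $\int_Uu=0$. Poincaré's inequality on $U$ then gives $\|\chi u\|_D\le C\|u\|_D$.

For the second claim, $1/\chi$ is Lipschitz on $D'$ and $\chi u\in H^1_0(D)$. Friedrichs' inequality gives $\|u\|_{D'}\le C\|\chi u\|_D$. Both claims now follow from the min–max principle. ∎

## 2. The determinant inequality

Extend $A$ from $D^*$ to $U^*$ as any bounded, symmetric, uniformly elliptic field. Call an admissible $\rho$ *polyhedral* if its support is tiled by finitely many convex polytopes on each of which it is affine.

Polyhedral functions give the same infimum in $\mathrm{Cap}_A$. To see this, replace $\rho$ by $\min\{1,(\rho-\varepsilon)_+/(1-2\varepsilon)\}$, mollify, and interpolate on a fine simplicial mesh.

Fix a polyhedral $\rho$. For all but finitely many $t\in(0,1)$, the set $\Sigma_t=\{\rho=t\}$ is a finite union of convex $k$-dimensional facets. On each facet $\nabla\rho$ is a constant nonzero normal. Put

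$$d\sigma=\frac{dS}{|\nabla\rho|},\qquad w=A\nabla\rho\cdot\nabla\rho,$$

where $dS$ is surface measure. Let $B$ be the Schur complement of the normal–normal entry of $A$. It satisfies the same ellipticity bounds as $A$. If $\xi_T$ denotes the tangential part of $\xi$, then

$$A\xi\cdot\xi=\frac{(A\xi\cdot\nabla\rho)^2}{w}+B\xi_T\cdot\xi_T,\qquad \det B=\frac{|\nabla\rho|^2\det A}{w}.\tag{3}$$

For almost every $t$, define the following forms on the direct sum of the $H^1$ spaces of the facets:

$$\mathfrak q(v)=\int_{\Sigma_t}B\nabla_Tv\cdot\nabla_Tv\,d\sigma,\qquad \mathfrak m(v)=\int_{\Sigma_t}1_\Omega\,w\,v^2\,d\sigma .$$

The *index* of a quadratic form is the largest dimension of a subspace on which it is negative definite. Let $N_t(\lambda)$ be the index of $\mathfrak q-\lambda^2\mathfrak m$, and put

$$\tau_j(t)=\inf\{\lambda>0:N_t(\lambda)\ge j\}.$$

We will use Neumann bracketing: the index of such a form is at most the sum of its indices on the $H^1$ spaces of the pieces of a partition.

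**Lemma 2.** If $s_n>0$, there is a measurable function $T_n\ge0$ such that

$$S_n\ge\int_0^1T_n(t)\,dt,\qquad T_n(t)\ge\sum_{j=1}^n\tau_j(t)\quad\text{for a.e. }t.$$

*Proof.* Let $V\subset\mathcal H$ be spanned by representatives of the first $n$ orthonormal right singular vectors. On $V$ consider

$$E_t(u)=\int_{\{\rho>t\}}A\nabla u\cdot\nabla u .$$

Its Gram matrix is nonincreasing in $t$ and lies between $\operatorname{diag}(s_j^2)$ and the identity. Hence $T_n=-\frac12\frac d{dt}\log\det E_t$ exists almost everywhere, is nonnegative, and satisfies $\int_0^1T_n\le S_n$.

Since $V$ is finite dimensional, the following statements hold for almost every $t$ and all $u\in V$ simultaneously. By Fubini's theorem, $u$ belongs to $H^1$ of each facet. By the coarea formula and (3),

$$-E_t'(u)=\mathfrak p(u)+\mathfrak q(u),\qquad \mathfrak p(u):=\int_{\Sigma_t}\frac{(A\nabla u\cdot\nabla\rho)^2}{w}\,d\sigma .$$

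Test the equation with $\eta(\rho)u\in H_0^1(D^*)$, where $\eta(s)=\min\{1,(s-t)_+/\varepsilon\}$, and let $\varepsilon\to0$. This gives

$$E_t(u)=-\int_{\Sigma_t}u\,A\nabla u\cdot\nabla\rho\,d\sigma\le\sqrt{\mathfrak m(u)\,\mathfrak p(u)}.\tag{4}$$

In particular, $\mathfrak m$ is positive definite on $V$.

Let $\lambda_1^2\le\dots\le\lambda_n^2$, with $\lambda_j\ge0$, be the eigenvalues of $\mathfrak q$ relative to $\mathfrak m$ on $V$, and let $e_j$ be corresponding orthogonal eigenvectors. By the definition of $\tau_j$, we have $\lambda_j\ge\tau_j(t)$.

Gram–Schmidt, starting from $e_n$, gives an $E_t$-orthonormal basis with $u_j\in\operatorname{span}(e_j,\dots,e_n)$. Thus $\mathfrak q(u_j)\ge\lambda_j^2\mathfrak m(u_j)$. Using (4),

$$T_n(t)=\frac12\sum_j\big(\mathfrak p(u_j)+\mathfrak q(u_j)\big)\ge\sum_j\lambda_j\sqrt{\mathfrak p(u_j)\mathfrak m(u_j)}\ge\sum_j\tau_j(t).\qquad∎$$

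### Proof of Theorem D

We may assume $s_n>0$. Extend $A$ by $\alpha_ZI$ on $Z\setminus D^*$, and take $\rho=(1-\operatorname{dist}_\infty(\cdot,U)/\delta)_+$. Then $\Sigma_t$ consists of $4d$ cubes of dimension $k$ and side at most $H$, and $|\nabla\rho|=1/\delta$ on them.

The grid cuts each facet into boxes. On a box contained in $Z$ we have $B\ge\alpha_ZI$ and $w\le\kappa_0\alpha_Z/\delta^2$. The index on this box is therefore at most the number of Neumann Laplace eigenvalues below $\lambda^2\kappa_0/\delta^2$. If the box has sides $l_i$, this number is at most $\prod_{i=1}^k\big(1+\lambda\sqrt{\kappa_0}\,l_i/(\pi\delta)\big)$.

Summing over boxes and facets gives

$$N_t(\lambda)\le4d\Big(M+\frac{\lambda H\sqrt{\kappa_0}}{\pi\delta}\Big)^k,\qquad\text{so}\qquad\tau_j(t)\ge\frac{\pi\delta}{H\sqrt{\kappa_0}}\Big[\Big(\frac j{4d}\Big)^{1/k}-M\Big].$$

Now $s_n\le\varepsilon_n$ follows from Lemma 2, from $b_n\ge S_n/n$, and from $\sum_{j\le n}j^{1/k}\ge\frac kdn^{d/k}$.

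Next refine the grid by the face hyperplanes of $Q_2$. This cuts $U$ into at most $(M+2)^d$ boxes. If $u$ has mean zero on each box, the boxwise Poincaré inequality gives

$$\int_Du^2A\nabla\chi\cdot\nabla\chi\le\kappa_0(H/\pi)^2\|\nabla\chi\|_\infty^2\|u\|_D^2 .$$

The product rule and the min–max principle give the bound on $d_{n+(M+2)^d}$. ∎

## 3. Proof of Theorem A

We need the upper half of Weyl's law for measurable coefficients. Such laws are due to Birman and Solomyak [BS]. We include a proof of the version used here.

**Lemma 3.** Let $F\subset\mathbb R^k$ be a bounded open convex polytope. Let $B$ be measurable, symmetric, bounded and uniformly elliptic, and let $0\le w\in L^\infty(F)$. The index $N(\lambda)$ of $\int_F(B\nabla v\cdot\nabla v-\lambda^2wv^2)$ on $H^1(F)$ is finite, and

$$\limsup_{\lambda\to\infty}\lambda^{-k}N(\lambda)\le\frac{v_k}{(2\pi)^k}\int_F\frac{w^{k/2}}{\sqrt{\det B}} .$$

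*Proof.* On a convex set of diameter at most $c/\lambda$, with $c$ small, Poincaré's inequality makes the form nonnegative on functions of mean zero. Its index there is at most one. By bracketing, $N(\lambda)$ is finite.

Fix $L\ge1$ and tile $\mathbb R^k$ by cubes of side $L/\lambda$. By the same argument, the index on the intersection of $F$ with one cube is at most $CL^k$. Only $o(\lambda^k)$ cubes meet $\partial F$.

Let $n_\lambda(x)$ be the index on the cube containing $x$ if that cube lies in $F$, and let $n_\lambda(x)=0$ otherwise. Then

$$\lambda^{-k}N(\lambda)\le L^{-k}\int_Fn_\lambda(x)\,dx+o(1).\tag{5}$$

Let $x$ be a Lebesgue point of $B$ and $w$. Let $n(x,L)$ be the number of Neumann eigenvalues, not exceeding $L^2w(x)$, of the constant-coefficient operator $-\operatorname{div}(B(x)\nabla\,\cdot)$ on the unit cube. We claim that

$$\limsup_{\lambda\to\infty}n_\lambda(x)\le n(x,L).$$

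Rescale the cube containing $x$ to the unit cube. The form becomes a positive multiple of $\int(B_\lambda\nabla v\cdot\nabla v-L^2w_\lambda v^2)$, where $B_\lambda\to B(x)$ and $w_\lambda\to w(x)$ boundedly and in measure.

Suppose that it is negative definite on $j$-dimensional spaces along a sequence $\lambda\to\infty$. Choose $L^2$-orthonormal bases of these spaces. They are bounded in $H^1$, so a subsequence converges weakly in $H^1$ and strongly in $L^2$ to an orthonormal family. For each fixed linear combination $v_\lambda$ with limit $v$, we have $B_\lambda^{1/2}\nabla v_\lambda\rightharpoonup B(x)^{1/2}\nabla v$ in $L^2$. By lower semicontinuity, the frozen form is nonpositive on a $j$-dimensional space. Hence $j\le n(x,L)$, which proves the claim.

The reverse Fatou lemma in (5) now gives $\limsup\lambda^{-k}N(\lambda)\le\int_FL^{-k}n(x,L)\,dx$. As $L\to\infty$, the integrand stays bounded. By the classical Weyl law it tends to $(2\pi)^{-k}v_k\,w(x)^{k/2}(\det B(x))^{-1/2}$. ∎

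*Proof of Theorem A.* We may assume that all $s_n$ are positive. Fix a polyhedral $\rho$. Apply Lemma 3 on each facet with weight $1_\Omega w$, and use (3). For almost every $t$,

$$\limsup_{\lambda\to\infty}\lambda^{-k}N_t(\lambda)\le\frac{v_k\,\ell(t)}{(2\pi)^k},\qquad \ell(t):=\int_{\Sigma_t\cap\Omega}\frac{w^{d/2}}{\sqrt{\det A}}\,d\sigma .$$

Since $N_t$ is finite, $\tau_j(t)\to\infty$. Also $j\le N_t(\tau_j+1)$ whenever $\tau_j$ is finite. Therefore $\liminf_jj^{-1/k}\tau_j(t)\ge2\pi(v_k\ell(t))^{-1/k}$, and Lemma 2 gives

$$\liminf_{n\to\infty}n^{-d/k}T_n(t)\ge\frac kd\,2\pi\,(v_k\ell(t))^{-1/k}.\tag{6}$$

Fatou's lemma and Jensen's inequality yield

$$\liminf_{n\to\infty}n^{-d/k}S_n\ge\frac kd\,2\pi\Big(v_k\int_0^1\ell(t)\,dt\Big)^{-1/k}.$$

By the coarea formula, $\int_0^1\ell$ is the integral in the definition of $\mathrm{Cap}_A$. Optimizing over $\rho$ proves (2). The remaining claims follow from $b_n\ge S_n/n$ and Lemma 1. ∎

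## 4. Proof of Theorem B

Identify $\mathbb R^2$ with $\mathbb C$. We use the following standard facts from [AIM].

* Every measurable Beltrami coefficient of sup norm less than one is that of an orientation-preserving quasiconformal homeomorphism of $\mathbb C$. Such a map preserves $W^{1,2}_{\rm loc}$. It is quasisymmetric, with a modulus depending only on that norm.
* (Stoilow factorization.) Every $W^{1,2}_{\rm loc}$ solution of the same Beltrami equation is a holomorphic function composed with this homeomorphism.
* For compactly supported $\varphi\in L^2$, the Cauchy transform $\mathcal C\varphi$ lies in $W^{1,2}_{\rm loc}$ and vanishes at infinity. It satisfies $\bar\partial\mathcal C\varphi=\varphi$ and $\partial\mathcal C\varphi=\mathcal B\varphi$, where $\mathcal B$ is an isometry of $L^2$.

### 4.1 Generalized rational functions

Let $\nu$ be measurable and compactly supported, with $\|\nu\|_\infty<1$. Call $f$ *$\nu$-rational of degree at most $m$* if:

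1. $f$ is meromorphic outside $\operatorname{supp}\nu$, is bounded at infinity, and has at most $m$ poles, all simple;
2. on $\mathbb C$ minus these poles, $f$ is a $W^{1,2}_{\rm loc}$ solution of

$$\bar\partial f=\nu\,\overline{\partial f}.\tag{7}$$

The next lemma shows that such functions grow like ordinary rational functions, up to factors $e^{o(m)}$.

**Lemma 4.** For each $m$, let $f_m$ be nonconstant and $\nu$-rational of degree at most $m$. There are rational functions $r_m$, bounded at infinity and with the same simple poles as $f_m$, that have the following property. If $O$ is a bounded open set containing no pole of any $f_m$, and $F\subset O$ is compact, then

$$\sup_F|f_m|\le e^{o(m)}\sup_O|r_m|,\qquad \sup_F|r_m|\le e^{o(m)}\sup_O|f_m| .$$

*Proof.* **Step 1: factorization.** By (7), $|\bar\partial f_m|\le\|\nu\|_\infty|\partial f_m|$. Hence $f_m=R_m\circ\phi_m$, where $\phi_m$ is quasiconformal with dilatation bounded independently of $m$, and $R_m$ is rational of degree at most $m$. Thus

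$$f_m=c_m\prod_\zeta\big(\phi_m-\phi_m(\zeta)\big)^{\pm1}.$$

The product runs over the finite zeros and poles with multiplicity, and has at most $2m$ factors.

Write $\phi=\phi_m$ and $X_\zeta=|\nabla\phi|/|\phi-\phi(\zeta)|$. The distortion inequality and quasisymmetry give, for all $s>0$,

$$\int_{s<|z-\zeta|<2s}X_\zeta^2\le C\,\frac{|\phi(B(\zeta,2s))|}{\min_{|z-\zeta|\ge s}|\phi(z)-\phi(\zeta)|^2}\le C .$$

It follows that $\int_{B(0,s)}X_\zeta^{3/2}\le Cs^{1/2}$, uniformly in $m$, $\zeta$ and $s$. Indeed, if $|\zeta|\le2s$, apply Hölder's inequality on the dyadic annuli of $B(\zeta,3s)$ and sum. If $|\zeta|>2s$, then $B(0,s)$ is covered by two dyadic annuli about $\zeta$, and we apply Hölder's inequality on $B(0,s)$. The function $1/|z-\zeta|$ satisfies the same bound.

Since $\phi$ preserves orientation, $(\phi(z)-\phi(\zeta))/(z-\zeta)$ has a continuous logarithm on $\mathbb C\setminus\{\zeta\}$. Summing these logarithms with their signs, we obtain

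$$f_m=r_m\,e^{m\psi_m},\qquad r_m=c_m'\prod_\zeta(z-\zeta)^{\pm1},$$

and

$$\int_{B(0,s)}\Big(|\nabla\psi_m|^{3/2}+\Big|\frac{\nabla f_m}{mf_m}\Big|^{3/2}\Big)\le Cs^{1/2}\qquad(s>0).\tag{8}$$

Isolated points are removable for functions with gradient in $L^{3/2}$, so $\psi_m\in W^{1,3/2}_{\rm loc}(\mathbb C)$. We choose $c_m'$ so that $\psi_m$ has mean zero on $B(0,1)$.

**Step 2: $\psi_m$ tends to zero.** Put $\theta_m=\overline{f_m}/f_m$, so that $|\theta_m|=1$. Equation (7) gives

$$\nu\,\bar\partial\theta_m=(1-\nu\theta_m)\,\frac{\bar\partial f_m}{f_m}.$$

Expanding $(1-\nu\theta_m)^{-1}$, we find

$$\bar\partial\psi_m=\frac{\bar\partial f_m}{mf_m}=\sum_{j\ge1}\nu^j\,\bar\partial\Big(\frac{\theta_m^j}{jm}\Big).$$

The functions $\theta_m^j/(jm)$ tend to zero in $L^\infty$ as $m\to\infty$. By (8), their gradients are bounded in $L^{3/2}_{\rm loc}$, uniformly in $j$ and $m$. So each term of the series tends weakly to zero in $L^{3/2}_{\rm loc}$. The tails are uniformly small because $\|\nu\|_\infty<1$. Hence $\bar\partial\psi_m\rightharpoonup0$.

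The sequence $\psi_m$ is bounded in $W^{1,3/2}_{\rm loc}$, and every weak subsequential limit $\psi$ is therefore entire. By (8), $\int_{B(0,s)}|\psi'|^{3/2}\le Cs^{1/2}$ for all $s$. The mean value inequality forces $\psi'=0$, and the normalization gives $\psi=0$. By Rellich's theorem, $\psi_m\to0$ in $L^{3/2}_{\rm loc}$.

**Step 3: sup norms.** Let $B(z,2s)\Subset O$. The one-dimensional Sobolev inequality on circles gives

$$\int_s^{2s}\sup_{\partial B(z,r)}|\psi_m|^{3/2}\,dr\le C_s\int_{B(z,2s)}\big(|\psi_m|^{3/2}+|\psi_m|^{1/2}|\nabla\psi_m|\big)\longrightarrow0 .$$

So there are circles about $z$, with radii in $(s,2s)$, on which $|f_m/r_m|=e^{o(m)}$ uniformly. Both $r_m$ and $f_m=R_m\circ\phi_m$ obey the maximum principle inside these circles. Covering $F$ by finitely many discs $B(z,s)$ completes the proof. ∎

### 4.2 The lower bound on the widths

**Reduction to a scalar coefficient.** Redefine $A=I$ outside $D^*$, and put $\hat A=A/\sqrt{\det A}$. Choose a quasiconformal map $\Phi:\mathbb C\to\mathbb C$ whose Jacobian matrix satisfies $\Phi'\hat A\,\Phi'^{\,T}=(\det\Phi')I$.

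Under this change of variables, the $\hat A$-energy becomes the Dirichlet integral. The $A$-energy becomes $\int a|\nabla u|^2$, where $a=\sqrt{\det A}\circ\Phi^{-1}$. Note that $a=1$ outside $\Phi(D^*)$.

Let $K_j$ be closures of smooth domains that exhaust $\Phi(D)$. Let $G_j$ be smooth bounded open neighbourhoods that decrease to $\Phi(\overline{D^*})$. Let $h_j$ be the continuous function that equals $1$ on $K_j$, equals $0$ outside $G_j$, and is harmonic in between. Then

$$\liminf_j\int|\nabla h_j|^2\ge\mathrm{Cap}_A(D,D^*).\tag{9}$$

Indeed, along a subsequence of bounded energy, $h_j\circ\Phi$ has a weak limit point in $H^1(\mathbb R^2)$. This limit takes values in $[0,1]$, equals $1$ on $D$, and vanishes outside $\overline{D^*}$. Since $D$ and $D^*$ are Lipschitz, it is an $H^1$-limit of admissible functions. Lower semicontinuity gives (9).

Fix $j$, drop this index, and put $\Gamma=\int|\nabla h|^2$. We now work in the new coordinates, and write $D,D^*$ for the images under $\Phi$.

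**Choice of poles.** Outside $K$ we have $\Delta h=\Gamma\mu$, where $\mu=\Gamma^{-1}|\nabla h|\,dS$ is a probability measure on $\partial G$.

Let $g(z,y)$ be the Green function of $\hat{\mathbb C}\setminus K$, with singularity $\log(1/|z-y|)$. Extend it by zero for $z$ outside the component containing $y$. It is continuous on $G\times\partial G$, and

$$\int g(z,y)\,d\mu(y)=\frac{2\pi}\Gamma\,(1-h(z))\le\frac{2\pi}\Gamma .$$

For each $m$, choose distinct points $y_{m,1},\dots,y_{m,m}\in\partial G$ whose normalized counting measures converge weakly to $\mu$.

Let $r$ be rational and bounded at infinity, with simple poles among these points. The maximum principle gives

$$\log|r(z)|\le\log\sup_K|r|+\sum_ig(z,y_{m,i}).$$

The averages $m^{-1}\sum_ig(z,y_{m,i})$ converge uniformly on compact subsets of $G$. Hence, for every open $O\Subset G$,

$$\sup_O|r|\le e^{2\pi m/\Gamma+o(m)}\sup_K|r|,\tag{10}$$

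uniformly in $r$.

**A space of dimension $2m$.** Put $\nu=(1-a)/(1+a)$. Its support lies in $\overline{D^*}\subset G$. Given $c\in\mathbb C^m$, let $r=\sum_ic_i/(z-y_{m,i})$. The equation

$$\varphi=\nu\,\overline{(r'+\mathcal B\varphi)}$$

has a unique solution in $L^2$, by the contraction principle. The function $f=r+\mathcal C\varphi$ is then $\nu$-rational of degree at most $m$. Fix $z_0\in K$ and subtract the constant $f(z_0)$.

The map $c\mapsto f$ is real-linear. It is injective because $f$ has residues $c_i$. Its range $W_m$ therefore has real dimension $2m$.

For $f=u+iv$, equation (7) says that $\nabla v$ is $a\nabla u$ rotated through a right angle. Hence $\operatorname{div}(a\nabla u)=0$ and $\operatorname{div}(a^{-1}\nabla v)=0$ in $G$, and $|\nabla v|=a|\nabla u|$.

Choose smooth domains with

$$K\subset O_1\Subset D'\Subset D,\qquad D^*\Subset O_2\Subset O_3\Subset G .$$

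For any sequence $f_m\in W_m\setminus\{0\}$, Lemma 4 and (10) give

$$\sup_{O_2}|f_m|\le e^{o(m)}\sup_{O_3}|r_m|\le e^{2\pi m/\Gamma+o(m)}\sup_K|r_m|\le e^{2\pi m/\Gamma+o(m)}\sup_{O_1}|f_m| .$$

Put $u_m=\operatorname{Re}f_m$. Caccioppoli's inequality gives $\|u_m\|_{D^*}\le C\sup_{O_2}|f_m|$. The local boundedness estimate for the real and imaginary parts, Poincaré's inequality on $D'$, and $f_m(z_0)=0$ give $\sup_{O_1}|f_m|\le C\|u_m\|_{D'}$. This supremum is positive, since $f_m$ has only finitely many zeros. Thus

$$0<\|u_m\|_{D^*}\le e^{2\pi m/\Gamma+o(m)}\|u_m\|_{D'} .$$

The sequence $f_m$ was arbitrary, so this estimate holds uniformly on $W_m\setminus\{0\}$. The real parts form a space of dimension $2m$ modulo constants, and they pull back under $\Phi$ to elements of $\mathcal H$. By the max–min principle,

$$s_{2m}(D',D^*)\ge e^{-2\pi m/\Gamma-o(m)} .$$

Now use monotonicity in $n$, the inequality $s_n\ge s_n(D',D^*)$, and Lemma 1. Then let $j\to\infty$ and use (9). With $\gamma=\gamma_A=\pi/\mathrm{Cap}_A$, we obtain

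$$\limsup_n\frac{b_n}n\le\gamma,\qquad\limsup_n\frac{\log(1/d_n)}n\le\gamma.\tag{11}$$

### 4.3 Conclusion

Theorem A gives $S_n\ge\frac\gamma2n^2-o(n^2)$. Fix $0<\theta<1$ and let $l=\lfloor\theta n\rfloor$. By (11), $S_l\le\frac\gamma2\theta^2n^2+o(n^2)$. Since $b_j$ is nondecreasing,

$$b_n\ge\frac{S_n-S_l}{n-l}\ge\frac{1+\theta}2\,\gamma n-o(n).$$

Letting $\theta\to1$ and using (11) shows that $b_n/n\to\gamma$. Lemma 1 and (11) give the same limit for $\log(1/d_n)/n$. ∎

## 5. Proof of Theorem C

### 5.1 The Laplacian

Let $D=\{r_0<|x|<r_1\}$ and $D^*=\{r_0^*<|x|<r_1^*\}$. Put $L_0=\log(r_0/r_0^*)$ and $L_1=\log(r_1^*/r_1)$.

Let $Y_l$ run through an orthonormal basis of spherical harmonics of degree $l\ge1$. The functions $|x|^lY_l$ and $|x|^{2-d-l}Y_l$, together with the fundamental solution, are complete in $\mathcal H$ modulo constants. They are orthogonal in energy on every concentric shell. For two functions with the same $Y_l$, this follows from $l(2-d-l)+l(l+d-2)=0$.

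These functions are therefore singular vectors. For the two families, $\log(1/s)$ equals $lL_1+O(1)$ and $lL_0+O(1)$ respectively. The number of spherical harmonics of degree at most $l$ is asymptotic to $2l^k/k!$. Thus

$$\#\{j:b_j\le b\}\sim\frac2{k!}\big(L_0^{-k}+L_1^{-k}\big)b^k=(b/\gamma_I)^k .$$

The last equality uses the classical formulas $\mathrm{Cap}_I=|\mathbb S^k|(L_0^{-k}+L_1^{-k})$ and $v_k|\mathbb S^k|=2(2\pi)^k/k!$. For balls, omit the singular functions and the terms with $L_0$. In both cases,

$$b_n\sim\gamma_In^{1/k},\qquad S_n\sim\tfrac kd\gamma_In^{d/k}\qquad\text{when }A=I.\tag{12}$$

### 5.2 Complex scalar factors

**Lemma 5.** Let the pair be interior, and let $\vartheta$ be real and measurable with $|\vartheta|\le\frac12$. Then (2) holds, with the same $\gamma_A$, when $\mathcal H$ is replaced by the space of complex solutions of $\operatorname{div}(e^{i\vartheta}A\nabla u)=0$.

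*Proof.* The restriction map is still compact, by Caccioppoli's inequality and Rellich's theorem. Fix a smooth real function $\vartheta_0$ on $\mathbb R^d$ with $|\vartheta_0|\le\frac12$, and put $c=\cos(\vartheta-\vartheta_0)\in[\frac12,1]$. Using $cA$ in place of $A$ in the two norms changes $S_n$ by $O(n)$, so we may do so.

Follow the proof of Lemma 2 with Hermitian forms. Multiply the integrands of $E_t$, $\mathfrak p$ and $\mathfrak q$ by $c$, and that of $\mathfrak m$ by $c^{-1}$. The equation was used only in (4). Testing it with $e^{i\vartheta_0}\eta(\rho)u$ and taking real parts now gives

$$E_t(u)\le\sqrt{\mathfrak m(u)\mathfrak p(u)}+C\|u\|_{L^2(\{\rho>t\})}E_t(u)^{1/2},$$

where $C$ depends on $A$ and $\nabla\vartheta_0$ but not on $n$.

Given $\varepsilon\in(0,1)$, cut $\{\rho>t\}$ into $J$ convex pieces, with $J$ independent of $n$. If the pieces are small enough, Poincaré's inequality bounds the last term by $\varepsilon E_t(u)$ whenever $u$ has mean zero on every piece.

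These conditions define a subspace $V'\subset V$ of dimension at least $n-J$. The trace of the nonnegative form $\mathfrak p+\mathfrak q$ relative to $E_t$ on $V$ is at least its trace on $V'$. The last part of the proof of Lemma 2, applied to $V'$, gives

$$T_n(t)\ge(1-\varepsilon)\sum_{j\le n-J}\tau_j(t).$$

Let $n\to\infty$ and then $\varepsilon\to0$. We recover (6), with the integrand of $\ell(t)$ multiplied by $c^{-k}$. Fatou's lemma and Jensen's inequality give

$$\liminf_nn^{-d/k}S_n\ge\frac kd\,2\pi\Big(v_k\int_{D^*}c^{-k}\,\frac{(A\nabla\rho\cdot\nabla\rho)^{d/2}}{\sqrt{\det A}}\Big)^{-1/k}.$$

Finally let $\vartheta_0\to\vartheta$ almost everywhere, and optimize over $\rho$. ∎

### 5.3 Subharmonicity in the contrast

Consider the strip $\mathcal S=\{z\in\mathbb C:|\operatorname{Im}z|\,\|\log a\|_\infty<\frac12\}$. Let $X$ be the space of complex harmonic functions in $H^1(D^*)$ modulo constants, with the Dirichlet norm.

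For $g\in X$ and $z\in\mathcal S$, let $u_z$ solve $\operatorname{div}(a^z\nabla u_z)=0$ with $u_z-g\in H^1_0(D^*)$. By the Lax–Milgram theorem, $g\mapsto u_z$ is an isomorphism onto the solution space modulo constants, and it depends holomorphically on $z$. Define

$$P(z):X\to L^2(D;\mathbb C^d),\qquad P(z)g=\nabla u_z|_D .$$

The singular values of $P(z)$ are comparable to the numbers $s_j$ for the coefficient $a^z$, with constants independent of $j$.

The norm of the exterior power $\wedge^nP(z)$ is the product of the first $n$ singular values of $P(z)$. This exterior power is holomorphic in $z$. Hence

$$F_n(z)=n^{-d/k}\log\|{\wedge^n}P(z)\|+\tfrac kd\gamma_I$$

is subharmonic on $\mathcal S$. These functions have three properties.

* They are locally bounded above, uniformly in $n$, because $\|{\wedge^n}P\|\le\|P\|^n$.
* $F_n^+(z)\to0$ for every $z\in\mathcal S$. This is Lemma 5 with $A=a^{\operatorname{Re}z}I$ and $\vartheta=(\operatorname{Im}z)\log a$, since $\gamma_A=\gamma_I$.
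* $F_n(0)\to0$, by (12).

Let $\mathcal I\subset\mathbb R\setminus\{0\}$ be a compact interval. Choose an open rectangle $O\Subset\mathcal S$ containing $\mathcal I$ and $0$. Let $\omega$ be the harmonic measure of the slit domain $O\setminus\mathcal I$ at $0$. Subharmonicity and dominated convergence give

$$\int F_n^-\,d\omega\le\int F_n^+\,d\omega-F_n(0)\longrightarrow0 .$$

Thus $F_n\to0$ in $L^1(\omega)$. By Hopf's lemma, $\omega$ has a positive density on the interior of the slit. So $F_n\to0$ in Lebesgue measure on $\mathcal I$. It follows that $n^{-d/k}S_n\to\frac kd\gamma_I$ in measure on every bounded interval of $p$.

For $l=\lfloor(1-\varepsilon)n\rfloor$ and $l'=\lceil(1+\varepsilon)n\rceil$, monotonicity gives, wherever $S_{l'}$ is finite,

$$\frac{S_n-S_l}{n-l}\le b_n\le\frac{S_{l'}-S_n}{l'-n}.$$

After division by $n^{1/k}$, the outer terms converge in measure to constants. Both constants tend to $\gamma_I$ as $\varepsilon\to0$. This proves the claim for $s_n$.

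The claim for $d_n$ follows from Lemma 1. For the lower bound, apply the result for $s_n$ to a slightly smaller concentric ball or shell $D'$. The formula in Section 5.1 shows that $\mathrm{Cap}_I(D',D^*)\to\mathrm{Cap}_I(D,D^*)$ as $D'$ increases to $D$. ∎

## 6. Consequences for MS-GFEM on rings

**Global error.** With $n$ functions per subdomain, [ABHS, Theorem 5.4] gives

$$\|u-u^G\|_\Omega\le\sqrt{\kappa\kappa^*}\,\max_id_{n-1}(R_i,R_i^*)\,\|u\|_\Omega ,$$

where $u^G$ is the ring MS-GFEM solution and $\kappa,\kappa^*$ are the overlap numbers. For a fixed decomposition whose ring pairs are as in Section 1, Theorem A yields

$$\|u-u^G\|_\Omega\le\exp\Big(-\Big(\frac{d-1}d\min_i\gamma_A(R_i,R_i^*)-o(1)\Big)n^{1/(d-1)}\Big)\|u\|_\Omega .$$

For scalar coefficients, the constant in the exponent depends only on the decomposition. This proves, asymptotically in $n$, convergence at a contrast-independent rate.

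**The cost of using rings.** Let $d=2$, and take the squares of Theorem D with $Q_1^*\subset\Omega$. Let $n_{\rm ring}(\varepsilon)$ and $n_{\rm full}(\varepsilon)$ be the least $n$ with $d_n\le\varepsilon$, for the ring pair and for $(Q_1,Q_1^*)$ respectively. Assume that each cutoff is positive on its inner domain.

The capacity of the ring pair is the sum of the capacities of its two gaps. Theorem B therefore gives

$$\lim_{\varepsilon\to0}\frac{n_{\rm ring}(\varepsilon)}{n_{\rm full}(\varepsilon)}=1+\frac{\mathrm{Cap}_A(Q_2^*,Q_2)}{\mathrm{Cap}_A(Q_1,Q_1^*)} .$$

A square frame with inner side $h$ and width $\delta$ satisfies $4h/\delta\le\mathrm{Cap}_I\le4(h+\delta)/\delta$. The lower bound comes from its four $h\times\delta$ rectangles, and the upper bound from the linear cutoff.

Suppose that $A$ is scalar, that both gaps have width $\delta$, and that $Q_i$ has side $h_i$. Then the limit lies between

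$$1+\frac{h_2-2\delta}{h_1+\delta}\qquad\text{and}\qquad1+\frac{h_2-\delta}{h_1}.$$

It is always less than $2$, and it tends to $2$ as the oversampling ring becomes thin. For the local widths, this proves the factor of about two that was observed numerically in [ABHS, Section 7.1].

## References

[ABHS] C. Alber, P. Bastian, M. Hauck, R. Scheichl, *Optimal spectral approximation in the overlaps for generalized finite element methods*, arXiv:2507.12226.

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

[AP] K. Astala, L. Päivärinta, *Calderón's inverse conductivity problem in the plane*, Ann. of Math. 163 (2006), 265–299.

[BL] I. Babuška, R. Lipton, *Optimal local approximation spaces for generalized finite element methods with application to multiscale problems*, Multiscale Model. Simul. 9 (2011), 373–406.

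[BLSS] I. Babuška, R. Lipton, P. Sinz, M. Stuebner, *Multiscale-spectral GFEM and optimal oversampling*, arXiv:1910.08856.

[BN] O. F. Bandtlow, S. Nivoche, *New solution of a problem of Kolmogorov on width asymptotics in holomorphic function spaces*, arXiv:1906.00918.

[BS] M. Sh. Birman, M. Z. Solomyak, *Spectral asymptotics of nonsmooth elliptic operators I*, Trudy Moskov. Mat. Obshch. 27 (1972).

[HMP] M. Hauck, C. Ma, D. Peterseim, *Local approximation of $A$-harmonic functions and the super-localization conjecture*, arXiv:2610.25230.

[LW] P. Li, J. Wang, *Counting dimensions of $L$-harmonic functions*, Ann. of Math. 152 (2000), 645–658.

[Ma] C. Ma, *A unified framework for multiscale spectral generalized FEMs and low-rank approximations to multiscale PDEs*, Found. Comput. Math. 26 (2026), 1699–1758.

[MSD] C. Ma, R. Scheichl, T. Dodwell, *Novel design and analysis of generalized FE methods based on locally optimal spectral approximations*, arXiv:2103.09545.

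[W] H. Widom, *Rational approximation and $n$-dimensional diameter*, J. Approx. Theory 5 (1972), 343–361.
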